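\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kT}{k[T,T^{-1}]}
\newcommand{\bS}{\overline{S}}
\newcommand{\bP}{\overline{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Pure-injectives in homotopy categories.]{Discrete and continuous pure-injectives in homotopy categories for gentle algebras.}
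\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arbitrary pure-injective objects in the homotopy category of complexes of projective modules over a gentle algebra. Each splits uniquely into a discrete part, which we classify by strings and bands, and a continuous part, on which all refined functors vanish. For a connected quiver, the continuous part is always zero if and only if there is at most one cycle. In every other case there are indecomposable pure-injective objects attached to no word, and their classification contains that of irreducible pairs of matrices. This determines how far a conjecture of Bennett-Tennenhaus holds. We also sharpen his theorem on $\Sigma$-pure-injective objects to a necessary and sufficient condition.
\end{abstract}
\maketitle

\section{Introduction.}\label{intro}
Finite-dimensional modules over a string algebra are classified by words, and it is natural to ask whether infinite words do the same for pure-injective modules. Ringel \cite{Rin} constructed indecomposable pure-injective modules from almost periodic words. Harland \cite[Theorem 51]{Har} attached such a module to every non-periodic word, and showed that it splits off any pure-injective module containing a so-called homogeneous element with that word. Using this, Puninski and Prest \cite{PP} proved that over a domestic string algebra every indecomposable pure-injective module comes from a string or a band. For non-domestic string algebras, superdecomposable pure-injective modules were found by Puninski \cite{Pun04,Pun08}, and a recent preprint of Sardar \cite{Sar} announces their existence over all algebraically closed fields.

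Now let $k$ be any field, let $\Lambda=kQ/\mathcal{J}$ be a finite-dimensional gentle algebra, and let $\K=\K(\Lambda\text{-}\mathbf{Proj})$ be the homotopy category of complexes of projective modules. Here words give the string complexes $P(C)$ and band complexes $P(C,V)$ of Bekkert and Merklen \cite{BM}. The indecomposable pure-injective objects of $\K$ are known when $\Lambda$ is hereditary (see Garkusha and Prest \cite{GP}), and when $\Lambda$ is derived-discrete, by Arnesen, Laking, Pauksztello and Prest \cite{ALPP}. For general $\Lambda$, Bennett-Tennenhaus \cite[Theorem 1.1]{Ben}, building on his work with Crawley-Boevey \cite{BC}, proved that every $\Sigma$-pure-injective object is a coproduct of shifts of string and band complexes. He conjectured \cite[\S 10]{Ben} that this classification extends to all pure-injective objects.

We give such an extension, and we determine exactly when words account for everything. In this article a word carries a grading, so shifts need no separate mention, and words are taken up to equivalence. Each word $C$ has a \emph{refined functor} $F_C$ on $\K$. Its values are vector spaces if $C$ is aperiodic, and $\kT$-modules if $C$ is periodic. We call a pure-injective object \emph{continuous} if every $F_C$ vanishes on it. Write $H(N)$ for the pure-injective envelope of $N$, and $\bP(C)$ for the version of $P(C)$ formed with products in place of coproducts.

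\begin{theorem}\label{main}
Let $\Lambda$ be a gentle algebra over a field $k$.
\begin{enumerate}
\item For each aperiodic word $C$ there is, up to isomorphism, a unique indecomposable pure-injective object $U(C)$ of $\K$ on which $F_C$ is non-zero. It is a summand of $\bP(C)$ and of $H(P(C))$.
\item The pure-injective objects of $\K$ are the objects
\[
M\simeq H\Big(\bigoplus_{C\text{ aperiodic}}U(C)\otimes_k V_C\ \oplus\bigoplus_{C\text{ periodic}}P(C,V_C)\Big)\oplus M_{\mathrm c},
\]
where $V_C$ is a vector space for $C$ aperiodic, $V_C$ is a pure-injective $\kT$-module for $C$ periodic, and $M_{\mathrm c}$ is continuous. In any such decomposition $V_C\simeq F_C(M)$, and $M_{\mathrm c}$ is determined by $M$ up to isomorphism.
\item The indecomposable pure-injective objects which are not continuous are the $U(C)$, and the $P(C,V)$ with $V$ indecomposable and pure-injective.
\end{enumerate}
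\end{theorem}

A non-zero object is \emph{superdecomposable} if it has no indecomposable summand.

\begin{theorem}\label{dichotomy}
Suppose that $Q$ is connected, with vertex set $Q_0$ and arrow set $Q_1$.
\begin{enumerate}
\item If $|Q_1|\leq|Q_0|$ then every continuous object is zero. So the $V_C$ classify all pure-injective objects, and none of these is superdecomposable.
\item If $|Q_1|>|Q_0|$ then there is a word $C$ such that $\bP(C)$ is bounded and has the following continuous summands:
\begin{enumerate}
\item at least $2^{\aleph_0}$ pairwise non-isomorphic indecomposables;
\item an indecomposable $M_V$ for each simple module $V$ over the free algebra $k\langle t_1,t_2\rangle$ with $1<\dim V<\infty$, such that $M_V\simeq M_W$ implies $V\simeq W$;
\item a superdecomposable object.
\end{enumerate}
\end{enumerate}
\end{theorem}

Each of $P(C)$, $\bP(C)$, $H(P(C))$, $U(C)$ and $P(C,V)$ with $V\neq0$ is detected by $F_C$. So the conjecture holds, in the form of Theorem \ref{main} with $M_{\mathrm c}=0$, when $Q$ has at most one cycle. For every other connected gentle algebra it fails, even for indecomposable objects. We do not classify the continuous objects; part (ii)(b) shows what any classification would have to contain.

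The same methods reprove \cite[Theorem 1.1]{Ben} and supply its converse. Cutting a word at a position gives two one-sided words, which we call \emph{rays}. The rays from a given \emph{side} (that is, with a given head, sign and degree) are totally ordered.

\begin{theorem}\label{sigma}
An object of $\K$ is $\Sigma$-pure-injective if and only if it is isomorphic to
\[
\bigoplus_{C\text{ aperiodic}}P(C)\otimes_k V_C\ \oplus\bigoplus_{C\text{ periodic}}P(C,V_C),
\]
where $V_C$ is a $\Sigma$-pure-injective $\kT$-module for each periodic $C$, and where, for each side, the rays from that side which occur in words $C$ with $V_C\neq0$ form a well-ordered set.
\end{theorem}

For a single string module the corresponding criterion is Harland's; see \cite[\S3]{BC}. Theorem \ref{main}(i) is likewise the analogue for complexes of his theorem quoted above, and we give a short direct proof. The construction behind Theorem \ref{dichotomy}(ii) also applies to modules over any non-domestic string algebra; see Corollary \ref{stringalg}.

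The plan is as follows. In \S\ref{purity} we collect facts about purity. In \S\ref{nets} we define nets, words and refined functors, and in \S\ref{gentle} we pass from complexes to representations of a net. Periodic and aperiodic words are treated in \S\ref{periodic} and \S\ref{aperiodic}, and covering properties in \S\ref{covering}. In \S\ref{continuous} we construct continuous objects. The theorems are deduced in \S\ref{proofs}.

\section{Purity and linear compactness.}\label{purity}
The category $\K$ is compactly generated \cite{Jor}. Products of projective $\Lambda$-modules are projective, so products and coproducts in $\K$ are formed degreewise. A morphism $f$ is a \emph{pure monomorphism} if $\Hom(X,f)$ is injective for all compact $X$. An object $M$ is \emph{pure-injective} if every pure monomorphism starting at $M$ is a section, and $\Sigma$-\emph{pure-injective} if every coproduct of copies of $M$ is pure-injective.

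\begin{theorem}\label{krause}\emph{(Krause \cite[\S1]{Kra}.)}
\begin{enumerate}
\item An object $M$ is pure-injective if and only if morphisms to $M$ extend along pure monomorphisms, if and only if for each set $I$ some morphism $M^I\to M$ restricts to the identity on every factor.
\item Every object $N$ has a pure-injective envelope. This is a pure monomorphism $\eta\colon N\to H(N)$, with $H(N)$ pure-injective, such that $g$ is a pure monomorphism whenever $g\eta$ is.
\end{enumerate}
\end{theorem}

So products and summands of pure-injectives are pure-injective. By compactness, a morphism from a coproduct is a pure monomorphism if its restriction to each finite subcoproduct is a section.

A \emph{linearly compact} space is a closed subspace of a power of the discrete space $k$. In such a space, any family of closed affine subspaces with the finite intersection property has a common point. Continuous linear maps between such spaces have closed image. The next lemma is a linear form of Ellis' argument for the existence of idempotents \cite{Ell}.

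\begin{lemma}\label{ellis}
Let $R$ be a $k$-algebra with a linearly compact topology in which right multiplications are continuous, and let $\mathfrak a$ be a closed left ideal. There is an idempotent $e\in1+\mathfrak a$ such that every $f\in eRe\cap(1+\mathfrak a)$ has a left inverse in $eRe$.
\end{lemma}
\begin{proof}
The set $1+\mathfrak a$ is closed under multiplication. By Zorn's lemma, choose a minimal closed left ideal $I$ meeting $1+\mathfrak a$. Then choose a minimal non-empty closed affine subspace $Y\subseteq I\cap(1+\mathfrak a)$ with $YY\subseteq Y$, and take $e\in Y$. Minimality gives $Ye=Y$. Hence $\{y\in Y\mid ye=e\}$ is non-empty, so it equals $Y$, and $e^2=e$. For $f$ as stated, $Rf\subseteq I$ is a closed left ideal meeting $1+\mathfrak a$. So $e=gf$ for some $g$, and $e=(ege)f$.
\end{proof}

\section{Nets, words and refined functors.}\label{nets}
We use a variant of the nets of Haiden, Katzarkov and Kontsevich \cite{HKK}. This section transfers to them the usual apparatus of functorial filtrations, for which see \cite{CB18}.

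\begin{definition}
A \emph{net} consists of a set of \emph{nodes}; for each node, two non-empty finite totally ordered sets, its \emph{sides}, which are called \emph{opposite}; and a fixed-point-free involution $s\mapsto s^*$ on a subset of the disjoint union of all sides. Elements of sides are \emph{slots}. A slot $s$ is \emph{paired} if $s^*$ is defined, and $v(s)$ denotes its node.

A \emph{representation} $M$ consists of a vector space $M_v$ for each node; for each side, an increasing family of subspaces $M_{\leq s}\subseteq M_{v(s)}$ whose last member is $M_{v(s)}$; and for each paired $s$, a linear relation $\rho_s\subseteq M_{v(s)}\oplus M_{v(s^*)}$. Write $M_{<s}$ for the member preceding $M_{\leq s}$, or $0$ if there is none, and put $\rho_sW=\{m\mid (m,m')\in\rho_s\text{ for some }m'\in W\}$. We require that $\rho_{s^*}$ is the converse of $\rho_s$, and that
\[
\rho_sM_{v(s^*)}=M_{\leq s},\qquad \rho_s0=M_{<s}.
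\]
Morphisms are families of linear maps preserving the subspaces and relations.

Consider systems of conditions $\ell=0$, $\ell\in M_{\leq s}$ and $(\ell,\ell')\in\rho_s$, where $\ell,\ell'$ are finite linear combinations of unknowns and elements of $M$. We call $M$ \emph{algebraically compact} if every finitely solvable system of this kind is solvable. This property passes to summands.
\end{definition}

\begin{definition}
A \emph{walk} from a side $\sigma$ is a non-empty finite or infinite sequence of slots $s_1s_2\cdots$ such that $s_1\in\sigma$ and, whenever $s_{i+1}$ exists, $s_i$ is paired and $s_{i+1}$ lies in the side opposite to that of $s_i^*$. A \emph{ray} is a walk which is infinite or ends in an unpaired slot. For walks from $\sigma$, write $w<w'$ if neither is a prefix of the other and $w$ has the smaller slot where they first differ. This totally orders the rays from $\sigma$.

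If all slots of $w=s_1\cdots s_n$ are paired, put $w^{-1}=s_n^*\cdots s_1^*$. Looking at the middle of $w$ shows that $w\neq w^{-1}$.

For a finite walk $w=s_1\cdots s_n$ and a representation $M$, put
\[
w^+(M)=\rho_{s_1}\cdots\rho_{s_{n-1}}M_{\leq s_n},\qquad w^-(M)=\rho_{s_1}\cdots\rho_{s_{n-1}}M_{<s_n}.
\]
For an infinite ray $D=s_1s_2\cdots$, let $D^-(M)$ be the union of the $w^-(M)$ over the finite prefixes $w$ of $D$. Let $D^+(M)$ be the set of $m_0$ for which there are $m_1,m_2,\dots$ with $(m_{i-1},m_i)\in\rho_{s_i}$ for all $i$.
\end{definition}

If the one-step extensions of $w$ are $wt_1<\dots<wt_r$, then
\begin{equation}\label{refine}
w^-=(wt_1)^-\subseteq(wt_1)^+=(wt_2)^-\subseteq\dots\subseteq(wt_r)^+=w^+.
\end{equation}
Consequently $w<w'$ implies $w^+\subseteq w'^-$, for finite walks and for rays.

\begin{definition}
A \emph{word} $C$ consists of an interval of integers containing $0$, whose elements are \emph{positions}, and for each position $j$ two slots $l_j,r_j$ in opposite sides of a node $v_j$. We require that $r_j^*=l_{j+1}$ if $j$ and $j+1$ are positions, that $l_j$ is unpaired if $j$ is the least position, and that $r_j$ is unpaired if $j$ is the greatest. Words are \emph{equivalent} if they differ by a translation, or by a reflection which also exchanges $l$ and $r$. A word is \emph{periodic} if it is invariant under translation by some $p>0$. The least such $p$ is its \emph{period}.

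A \emph{point} is a pair $x=\{B,D\}$ of rays from the two sides of a node. Put
\[
x^+(M)=B^+(M)\cap D^+(M),\qquad x^-(M)=B^-(M)+D^-(M).
\]
For points at the same node, write $y\leq x$ if the inequality holds on both sides. Then $y^+\subseteq x^-$ whenever $y\not\geq x$.

The \emph{rays at position} $j$ of $C$ are $B_j=l_jl_{j-1}\cdots$ and $D_j=r_jr_{j+1}\cdots$, and we put $x_j=\{B_j,D_j\}$. Every point occurs in a word, which is unique up to equivalence. No word is invariant under a reflection. So $x_i=x_j$ with $i\neq j$ happens only when $C$ is periodic and its period divides $i-j$.

A \emph{chain} along $C$ in $M$ is a family of elements $m_j\in M_{\leq l_j}\cap M_{\leq r_j}$ with $(m_j,m_{j+1})\in\rho_{r_j}$ for consecutive positions. It is \emph{negligible} if $m_j\in x_j^-(M)$. The \emph{refined functor} $F_C$ takes $M$ to the space of chains modulo negligible chains. If $C$ has period $p$, this is a $\kT$-module with $(Tm)_j=m_{j-p}$.
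\end{definition}

\begin{lemma}
Negligibility does not depend on $j$. Evaluation at $j$ identifies $F_C$ with $x_j^+/(x_j^+\cap x_j^-)$, and $F_C$ preserves coproducts.
\end{lemma}
\begin{proof}
Let $m_j=b+d$ with $b\in B_j^-$ and $d\in D_j^-=\rho_{r_j}D_{j+1}^-$. Choose $d'\in D_{j+1}^-$ with $(d,d')\in\rho_{r_j}$. Then $(b,m_{j+1}-d')\in\rho_{r_j}$, so $m_{j+1}-d'\in\rho_{l_{j+1}}B_j^-=B_{j+1}^-$. The converse is symmetric. Finally, $x_j^+(M)$ is the set of $j$th terms of chains, and $x_j^\pm$ preserve coproducts.
\end{proof}

\begin{definition}
Let $\bS(C)_v=\prod_{v_j=v}kz_j$, with coordinate forms $z_j^*$. The subspace $\bS(C)_{\leq s}$ consists of the elements supported on positions whose slot in the side of $s$ is at most $s$. A pair $(m,m')$ in $\bS(C)_{\leq s}\oplus\bS(C)_{\leq s^*}$ lies in $\rho_s$ if $z_j^*(m)=z_{j+1}^*(m')$ whenever $r_j=s$, and $z_j^*(m)=z_{j-1}^*(m')$ whenever $l_j=s$. These are closed conditions, so $\bS(C)$ is an algebraically compact representation.

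The finitely supported elements form a representation $S(C)$. If $C$ has period $p$, let $T$ act on $S(C)$ by $z_j\mapsto z_{j-p}$, and for a $\kT$-module $V$ put
\[
S(C,V)=S(C)\otimes_{\kT}V=\textstyle\bigoplus_{0\leq j<p}z_j\otimes V.
\]
\end{definition}

\begin{lemma}\label{support}
Let $M$ be $S(C)$, $\bS(C)$ or $S(C,V)$. Let $w$ be a finite walk and $D$ a ray, both from $\sigma$. Then $w^-(M)$, $w^+(M)$ and $D^+(M)$ consist of the elements supported on the positions whose ray from $\sigma$ is, respectively: less than $w$; less than $w$ or an extension of $w$; at most $D$.

Hence $F_C(S(C))=k$ for $C$ aperiodic, $F_C(S(C,V))\simeq V$ for $C$ periodic, and $F_{C'}$ vanishes on these representations if $C'$ is not equivalent to $C$.
\end{lemma}
\begin{proof}
For $w^\pm$ use induction on the length of $w$. This gives one inclusion for $D^+$. For the other, let $m_0$ have the stated support. Obtain $m_i$ by moving each coordinate of $m_0$ by $i$ steps along its ray if those steps agree with $D$, and discarding it otherwise. These elements show that $m_0\in D^+(M)$.

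In $S(C)$ and $S(C,V)$ supports are finite. So $x^+$ consists of the elements supported where $x_j\leq x$, and $x^+\cap x^-$ of those supported where $x_j<x$. The last assertions follow, with $v\in V$ corresponding to the chain $(z_j\otimes v)_j$.
\end{proof}

\begin{lemma}\label{maps}
Let $M$ be a representation.
\begin{enumerate}
\item Morphisms $f\colon S(C)\to M$ correspond to chains, by $m_j=f(z_j)$.
\item Morphisms $h\colon M\to\bS(C)$ correspond, by $\lambda_j=z_j^*h$, to families of linear forms $\lambda_j$ on $M_{v_j}$ which vanish on $M_{<l_j}+M_{<r_j}$ and satisfy $\lambda_j(m)=\lambda_{j+1}(m')$ for all $(m,m')\in\rho_{r_j}$.
\item The forms which occur as $\lambda_0$ in such a family are those vanishing on $x_0^-(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) restate the definitions. By Lemma \ref{support}, $z_0^*$ vanishes on $x_0^-(\bS(C))$, which gives necessity in (iii).

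Conversely, suppose that $\lambda_j$ vanishes on $D_j^-=\rho_{r_j}D_{j+1}^-$, which contains $\rho_{r_j}0$. The rule $\lambda_{j+1}(m')=\lambda_j(m)$ for $(m,m')\in\rho_{r_j}$ then defines a form on $M_{\leq l_{j+1}}$. It vanishes on $M_{<l_{j+1}}$ and on $M_{\leq l_{j+1}}\cap D_{j+1}^-$. Extend it to $M_{v_{j+1}}$ so that it vanishes on $D_{j+1}^-$. Continue by induction, and proceed symmetrically for negative $j$.
\end{proof}

By (ii), $\Hom(M,\bS(C))$ is linearly compact in the topology of pointwise convergence. In $\End(\bS(C))$ right multiplications are continuous.

\section{Gentle algebras and string and band complexes.}\label{gentle}
The reduction in this section is a version of the familiar passage from complexes to a matrix problem \cite{BM,BD,HKK}. We prove it because we need it with no finiteness assumption.

\begin{notation}
As in \cite{Ben}, modules are left modules, paths are composed from right to left, and $\mathbf P$ is the set of non-trivial paths outside $\mathcal J$. Since $\Lambda$ is gentle and finite-dimensional, each arrow occurs exactly once among the maximal paths of $\mathbf P$. Such a path $\alpha_1\cdots\alpha_r$ is a \emph{thread}, with \emph{places} $0,\dots,r$. Place $0$ lies over the head of $\alpha_1$, and place $i>0$ over the tail of $\alpha_i$. By gentleness, at most two places lie over any vertex. Add trivial threads, each with one place, until exactly two do.

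For places $i<j$ of one thread, put $\gamma_{ij}=\alpha_{i+1}\cdots\alpha_j$. Each path in $\mathbf P$ arises exactly once in this way. The product $\gamma_{ij}\gamma_{j'l}$ in $\Lambda$ is $\gamma_{il}$ if $j$ and $j'$ are the same place, and is $0$ otherwise.
\end{notation}

\begin{example}
Let $Q$ have vertices $1,2,3$ and arrows $\beta_1,\beta_2\colon1\to2$ and $\alpha_1,\alpha_2\colon2\to3$, and let $\mathcal J=\langle\alpha_1\beta_2,\alpha_2\beta_1\rangle$. The threads are $\alpha_1\beta_1$ and $\alpha_2\beta_2$. Theorem \ref{dichotomy}(ii) applies to this algebra.
\end{example}

\begin{definition}
The \emph{net of} $\Lambda$ has nodes $(u,n)\in Q_0\times\Z$. The sides of $(u,n)$ correspond to the two places $i$ over $u$. The slots of such a side are the triples $(i,j,n)$, where $j$ runs through the places $0,\dots,r$ of the thread of $i$. In increasing order they are given by
\[
j=i-1,\ i-2,\ \dots,\ 0,\quad i,\quad r,\ r-1,\ \dots,\ i+1.
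\]
Put $(i,j,n)^*=(j,i,n+1)$ for $i<j$. The slots $(i,i,n)$ are unpaired.

Let $C$ be a word, with $v_t=(u_t,n_t)$. The complex $P(C)$ is $\bigoplus_t\Lambda e_{u_t}b_t$, with $b_t$ in degree $n_t$. The element $d(b_t)$ is the sum of a term $\gamma_{ij}b_{t+1}$ if $r_t=(i,j,n_t)$ with $i<j$, and a term $\gamma_{ij}b_{t-1}$ if $l_t=(i,j,n_t)$ with $i<j$. Taking products in each degree gives $\bP(C)$. For periodic $C$, put $P(C,V)=P(C)\otimes_{\kT}V$.
\end{definition}

For $i<j$, read the slots $(i,j,n)$ and $(j,i,n)$ as the generalised letters $[\gamma_{ij}^{-1}]$ and $[\gamma_{ij}]$. The conditions on consecutive letters in \cite[\S3]{Ben} say precisely that the two letters use different places over their common vertex. So our complexes are the shifts of the complexes $P(C)$ and $P(C,V)$ defined there.

A complex is \emph{minimal} if its differential maps into the radical. Every object of $\K$ is isomorphic to a minimal complex \cite[\S5]{Ben}, and from now on all complexes are minimal.

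\begin{construction}
Write $M^n=\bigoplus_u\Lambda e_u\otimes M_{(u,n)}$, so that $M_{(u,n)}=e_u(M^n/\rad M^n)$. A homomorphism between projective modules written in this way has the form $e_u\otimes m\mapsto\sum\gamma\otimes f_\gamma(m)$, summed over the non-zero paths $\gamma$ with head $u$.

For a thread, let $X^n$ be the direct sum of the spaces $M_{(u,n)}$, one for each of its places, where $u$ is the vertex under the place. Let $X_i^n$ be the sum over the places $j\geq i$. A homomorphism $f$ gives a filtered linear map on each thread. Its component from place $i$ to place $j>i$ is $f_{\gamma_{ij}}$, and its diagonal components are the $f_{e_u}$. By the multiplication rule for the $\gamma_{ij}$, this respects composition. It is a bijection onto those families of filtered maps whose diagonal components agree at the two places over each vertex. In particular each $X$ is a complex with $dX_i\subseteq X_{i+1}$.

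Let $[y]_i$ be the class of $y\in X_i$ in $X_i/X_{i+1}$. For a subspace $Y$, let $[Y]_i$ be the image of $Y\cap X_i$. Taking degree $n$ parts, define
\[
M_{\leq(i,j,n)}=\begin{cases}[dX_j]_i&(j<i),\\ [\ker d]_i&(j=i),\\ [d^{-1}X_j]_i&(j>i),\end{cases}
\]
and for $i<j$ let $\rho_{(i,j,n)}=\{([y]_i,[dy]_j)\mid y\in X_i^n,\ dy\in X_j\}$. The two projections of this relation are $[d^{-1}X_j]_i$ and $[dX_i]_j$. Its intersections with the two factors are $[d^{-1}X_{j+1}]_i$ and $[dX_{i+1}]_j$. So we have a representation $\Phi(M)$ of the net of $\Lambda$.

Null-homotopic maps vanish modulo the radical, so $\Phi$ is a functor on $\K$. It preserves products and coproducts. It takes $P(C)$, $\bP(C)$ and $P(C,V)$ to $S(C)$, $\bS(C)$ and $S(C,V)$. We write $F_C(M)$ for $F_C(\Phi(M))$.
\end{construction}

\begin{proposition}\label{transfer}
\begin{enumerate}
\item The functor $\Phi$ is full. If $\Phi(f)$ is bijective then $f$ is an isomorphism, and if $\Phi(f)$ is a section then so is $f$. Direct decompositions of $\Phi(M)$ into two summands lift to $M$.
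\item If $M$ is pure-injective then $\Phi(M)$ is algebraically compact.
\item The complex $\bP(C)$ is pure-injective, and so is $P(C,V)$ when $V$ is.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Fix a thread with places $0,\dots,r$. Each $X^n$ has two finite flags, namely $(X_i)$ and
\[
0=dX_r\subseteq\dots\subseteq dX_0\subseteq\ker d\subseteq d^{-1}X_r\subseteq\dots\subseteq d^{-1}X_1=X.
\]
For $i<j$, choose a graded complement $Y_{ij}$ to $X_{i+1}\cap d^{-1}X_j+X_i\cap d^{-1}X_{j+1}$ in $X_i\cap d^{-1}X_j$. Then $d$ maps $Y_{ij}$ isomorphically onto a complement to $dX_{i+1}\cap X_j+dX_i\cap X_{j+1}$ in $dX_i\cap X_j$. Also choose a graded complement $Y_{ii}$ to $X_{i+1}\cap\ker d+X_i\cap dX$ in $X_i\cap\ker d$. The remaining subquotients determined by the two flags are zero. For two finite flags, any such choice of complements splits both. So $X$ is the direct sum of the $Y_{ii}$, $Y_{ij}$ and $dY_{ij}$, compatibly with the filtration.

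Let $\varphi\colon\Phi(M)\to\Phi(M')$ be a morphism. For each $y$ in a homogeneous basis of $Y_{ij}$, preservation of the relations gives $y'\in X'_i$ with $dy'\in X'_j$, $[y']_i=\varphi[y]_i$ and $[dy']_j=\varphi[dy]_j$. For each $y$ in a homogeneous basis of $Y_{ii}$, there is a cycle $y'\in X_i'$ with $[y']_i=\varphi[y]_i$. Then $y\mapsto y'$, $dy\mapsto dy'$ is a filtered chain map with diagonal $\varphi$. Taken over all threads, these maps define a lift of $\varphi$.

The radical of $\Lambda$ is nilpotent. So a map of projectives which is bijective modulo the radical is invertible, and with fullness this shows that $\Phi$ reflects sections. The chain endomorphisms of $M$ killed by $\Phi$ form a nilpotent ideal, so idempotents lift.

(ii) Form the product of all the spaces $M_v$, $M_{\leq s}$ and $\rho_s$. It is a module over a free algebra, whose generators act as the projections onto the factors and as the evident maps between factors. This construction is functorial and preserves products. By Theorem \ref{krause}(i), each summation map of this module extends to the corresponding power. By \cite[Theorem 7.1]{JL}, every finitely solvable system of linear equations in the module is therefore solvable. Our systems of conditions can be written as such systems.

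(iii) Use Theorem \ref{krause}(i). The functor $V\mapsto P(C,V)$ preserves products. So does the functor on vector spaces $W$ obtained by replacing each factor $\Lambda e_{u_t}$ of $\bP(C)$ with $\Lambda e_{u_t}\otimes W$, and the vector space $k$ is pure-injective.
\end{proof}

\section{Linear relations and periodic words.}\label{periodic}
In \S\S\ref{periodic}--\ref{covering} we work with an arbitrary net. Part (i) below is the splitting result of \cite[Corollary 1.3]{BC} without the hypothesis of $\Sigma$-pure-injectivity. The purity established in the proof of (iii) is a relative of \cite[Theorem 1.2]{BC}.

\begin{proposition}\label{band}
Let $C$ have period $p$, and let $M$ be a representation.
\begin{enumerate}
\item Every $\kT$-linear map $V\to F_C(M)$ is induced by a morphism $S(C,V)\to M$.
\item If $M$ is algebraically compact then $F_C(M)$ is a pure-injective module.
\item If $V$ is pure-injective, then a morphism $f\colon S(C,V)\to M$ is a section whenever $F_C(f)$ is.
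\end{enumerate}
\end{proposition}
\begin{proof}
Let $Z$ be the module of chains along $C$. Let $Z_+$ and $Z_-$ consist of the chains vanishing for $j\ll0$ and for $j\gg0$ respectively. These chains are negligible. Conversely, suppose that $m_0=b_0+d_0$ with $b_0\in B_0^-$ and $d_0\in D_0^-$. Extend $b_0$ to the left and $d_0$ to the right, by related elements $b_j$ and $d_j$ which are eventually zero. The chain equal to $b_j$ for $j\leq0$ and to $m_j-d_j$ for $j\geq0$ lies in $Z_+$, and it differs from $(m_j)$ by an element of $Z_-$. So $F_C(M)=Z/(Z_++Z_-)$.

Now $Z_+$ and $Z_-$ are vector spaces over $k((T))$ and $k((T^{-1}))$ respectively. Their sum is therefore divisible, and so it is an injective $\kT$-module. Thus $Z\to F_C(M)$ splits.

(i) Lift the given map to $\beta\colon V\to Z$, and send $z_j\otimes v$ to $\beta(v)_j$.

(ii) A system of $\kT$-linear equations in $Z$ is a system of conditions in $M$. So $Z$ is algebraically compact, that is, pure-injective. So is its summand $F_C(M)$.

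(iii) Let $W_0=\bigoplus_jM_{v_j}$ and $W_1=\bigoplus_j\rho_{r_j}$. Write $m[j]$ for $m$ placed in summand $j$, and let $T$ raise $j$ by $p$. Define $\partial\colon W_1\to W_0$ by $(m,m')[j]\mapsto m[j]-m'[j+1]$. For a chain $(m_j)$, the class of $m_j[j]$ in $W_0/\partial W_1$ is independent of $j$. This gives a $\kT$-linear map $\iota\colon F_C(M)\to W_0/\partial W_1$. It is injective, because the families in Lemma \ref{maps}(ii) are linear forms on $W_0/\partial W_1$, and by Lemma \ref{maps}(iii) they detect every non-negligible chain.

Extend $\partial$ to the products, where its kernel is $Z$. Let $W_i^+$ and $W_i^-$ consist of the families in the products which vanish for $j\ll0$ and for $j\gg0$ respectively. We claim that the preimage of $\operatorname{im}\iota$ in $W_0$ is $\partial W_1^+\cap\partial W_1^-$. For a chain $u=(m_j)$ we have $m_0[0]=\partial u_{\geq0}=-\partial u_{<0}$, which gives one inclusion. If $t=\partial u^+=\partial u^-$ with $u^\pm\in W_1^\pm$, then $u=u^+-u^-$ is a chain and $u^+-u_{\geq0}\in W_1$. This gives the other.

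Every non-zero $q\in\kT$ acts bijectively on $W_0^\pm$ and $W_1^\pm$. So for $t\in W_0$, if $qt\in\partial W_1^\pm$ then $t\in\partial W_1^\pm$. Hence $\iota$ has torsion-free cokernel, and is a pure monomorphism of modules.

As $V$ is pure-injective, a retraction of $F_C(f)$ extends along $\iota$ to a map $\lambda\colon W_0/\partial W_1\to V$. As in Lemma \ref{maps}(ii), the formula
\[
h(m)=\textstyle\sum_{0\leq j<p,\ v_j=v}z_j\otimes\lambda(m[j])\qquad(m\in M_v)
\]
defines a morphism $M\to S(C,V)$, and $F_C(h)=\lambda\iota$. So $F_C(hf-1)=0$. By Lemma \ref{support}, $hf-1$ maps $z_j\otimes V$ into the sum of the $z_i\otimes V$ with $x_i<x_j$. Since $C$ has only $p$ points, $hf-1$ is nilpotent, and $hf$ is invertible.
\end{proof}

\section{Aperiodic words.}\label{aperiodic}
We use graph maps in the sense of Crawley-Boevey \cite{CB89}.

\begin{definition}
Let $x_i\geq x'_j$ be points of words $C$ and $C'$. Align the words so that $i$ lies against $j$ and the sides match, and extend this matching in each direction for as long as the words have equal paired slots. We obtain a partial injection from positions of $C$ to positions of $C'$. Moving coordinates along it, and killing the others, defines the \emph{graph map} $\bS(C)\to\bS(C')$ with $i\mapsto j$. It is a morphism by Lemma \ref{maps}(ii), since $C$ has the larger slot wherever the words diverge.
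\end{definition}

If $x_i>x_j'$, then every position in the domain is sent to a position with a strictly smaller point. A graph map is determined by any one pair of matched positions. If $x\geq x'\geq x''$, then the graph map for $(x,x'')$ is the composite of those for $(x,x')$ and $(x',x'')$. This is because, for rays $D\geq D'\geq D''$, the common prefix of $D$ and $D''$ is the shorter of the other two common prefixes.

\begin{lemma}\label{interpolate}
Let $C_1,\dots,C_n$ be aperiodic words, any two of which are equal or inequivalent, and let $y_a$ be the point of $C_a$ at position $0$. Let $m_a\in y_a^+(M)$, and suppose that the $m_a$ belonging to any one word are linearly independent modulo $y_a^-(M)$. Then for every word $C$ the map
\[
\Hom(M,\bS(C))\to\textstyle\prod_a y_a^+(\bS(C)),\qquad h\mapsto(h(m_a))_a
\]
is surjective.
\end{lemma}
\begin{proof}
The target is $k^\Omega$, where $\Omega=\{(a,j)\mid x_j\leq y_a\}$. The image is closed by linear compactness. So it suffices to show that it projects onto every finite set of coordinates.

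By Lemma \ref{maps}, choose $h_a\colon M\to\bS(C_a)$ with $z_0^*h_a(m_b)=\delta_{ab}$ whenever $C_b=C_a$. For $\omega=(a,j)$, let $g_\omega\colon\bS(C_a)\to\bS(C)$ be the graph map with $0\mapsto j$. For $\omega'=(b,j')$ put $c_{\omega\omega'}=z_{j'}^*g_\omega h_a(m_b)$. Then $c_{\omega\omega}=1$.

Suppose that $\omega'\neq\omega$ and $c_{\omega\omega'}\neq0$. Then $g_\omega$ takes some position $i$ of $C_a$ to $j'$, and $z_i^*h_a(m_b)\neq0$. As $h_a(m_b)\in y_b^+$, the point of $C_a$ at $i$ is at most $y_b$. Equality would force $C_a=C_b$ and $i=0$, and then $j'=j$ and $a=b$. So the inequality is strict, and $g_{\omega'}=g_\omega g$ for a graph map $g$ which strictly lowers points.

A cycle of such pairs would give $g_\omega=g_\omega g_1\cdots g_r$, with $r\geq1$ and each $g_t$ strictly lowering points. Since $g_\omega$ is injective on positions, $g_1\cdots g_r$ would fix position $0$, which is impossible. So every finite principal submatrix of $(c_{\omega\omega'})$ is unitriangular for a suitable order, and is invertible.
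\end{proof}

\begin{lemma}\label{cut}
Let $C$ be aperiodic, let $M$ be algebraically compact, and let $m\in x_0^+(M)$. There is a morphism $f\colon\bS(C)\to M$ with $f(z_0)-m\in x_0^-(M)$.
\end{lemma}
\begin{proof}
Write $\bS=\bS(C)$. Suppose that $r_0r_1\cdots$ is infinite and eventually periodic, with period $p$. For large $j$ the points $x_j$ and $x_{j+p}$ are distinct and share a ray, so they are comparable. The resulting graph map $g$ is a translation by $p$ or $-p$, defined at all large positions, and it strictly lowers points. Define $g'$ in the same way if the left end is infinite and eventually periodic. Let $G$ be the sum of the functors $y^+$, where $y$ runs through the points at those of the positions $g(0)$ and $g'(0)$ which are defined. Then $G\subseteq x_0^-$, and $g(z_0),g'(z_0)\in G(S(C))$.

Let $L=\bigoplus L_v$, with $L_v\subseteq\bS_v$, be finite-dimensional and contain $z_0$. Call a family of linear maps $\psi\colon L_v\to\bS_v$ \emph{admissible} if it takes $L\cap\bS_{\leq s}$ into $\bS_{\leq s}$ and $L^2\cap\rho_s$ into $\rho_s$ for all $s$, and if $\psi(z_0)\in z_0+G(S(C))$. We claim that some admissible $\psi$ has image in $S(C)$.

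The claim implies the lemma. Take an unknown $f(a)$ for each element $a$ of each $\bS_v$. The requirements that $f$ is a morphism and that $f(z_0)-m\in G(M)$ form a system of conditions, with further unknowns for the chains defining $G$. By Lemma \ref{maps}(i) there is a morphism $\varphi\colon S(C)\to M$ with $\varphi(z_0)=m$. Every finite subsystem is solved by $\varphi\psi$ for large enough $L$, so the whole system is solvable.

To prove the claim, put $\psi_j=z_j^*\psi$, regarded as a form on $L$. Call a pair of forms $(\mu,\nu)$ $s$-\emph{compatible} if $\mu$ kills $L\cap\bS_{<s}$, $\nu$ kills $L\cap\bS_{<s^*}$, and $\mu(a)=\nu(b)$ for $(a,b)\in L^2\cap\rho_s$. Such pairs form a vector space. The map $\psi$ preserves the subspaces and relations if and only if each $(\psi_j,\psi_{j+1})$ is $r_j$-compatible, and $\psi_j$ kills $L\cap\bS_{<s}$ for each unpaired $s\in\{l_j,r_j\}$.

The inclusion of $L$ is admissible. So, by symmetry, it suffices to modify an admissible $\psi$ so that $\psi_j=0$ for $j\gg0$, without destroying any vanishing for $j\ll0$. Assume that $\psi_j\neq0$ for infinitely many $j>0$. Choose $j_0$ such that $\psi_j(z_0)=0$ for all $j\geq j_0$.

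\emph{Case 1: the right end is not eventually periodic.} The rays $D_j$ are pairwise distinct. Only finitely many $L_v$ are non-zero, so infinitely many $D_j$ with $j\geq j_0$ start from one side. Take a linear dependence among the corresponding forms, and solve it for the term with the least ray. This gives a finite sum
\[
\textstyle\psi_j=\sum_i c_i\psi_i,\qquad\text{with } i,j\geq j_0\text{ and }D_i>D_j.
\]
Let $n_i$ be the length of the common prefix of $D_i$ and $D_j$. Put $\psi'_t=\psi_t$ for $t\leq j$, and
\[
\textstyle\psi'_{j+t}=\sum_{i\,:\,n_i\geq t}c_i\psi_{i+t}\qquad(t\geq0).
\]
For $t<n_i$ we have $r_{i+t}=r_{j+t}$, so $(\psi_{i+t},\psi_{i+t+1})$ is $r_{j+t}$-compatible. For $t=n_i$ we have $r_{i+t}>r_{j+t}$. Then $\psi_{i+t}$ kills $L\cap\bS_{\leq r_{j+t}}$, so $(\psi_{i+t},0)$ is $r_{j+t}$-compatible. Also $\psi'(z_0)=\psi(z_0)$. So $\psi'$ is admissible, and it vanishes far to the right.

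\emph{Case 2: the right end is eventually periodic.} Enlarge $j_0$ so that periodicity holds from $j_0$ on. For some $n\geq0$ and $j=j_0+np$, there is a relation $\psi_j=\sum_{i=1}^nc_i\psi_{j-ip}$. Put $\psi'_t=\psi_t$ for $t\leq j$, and define $\psi'_t=\sum_ic_i\psi'_{t-ip}$ recursively for $t>j$. Each new pair $(\psi_t',\psi'_{t+1})$ is a linear combination of earlier compatible pairs for the same slot, and $\psi'(z_0)=\psi(z_0)$. So $\psi'$ is admissible.

Set $c_0=-1$, and let $l$ be greatest with $c_l\neq0$. If $g$ translates by $p$, let $q=-\sum_{i=0}^lc_ig^i$. Otherwise let $q=c_l^{-1}\sum_{i=0}^lc_ig^{l-i}$. In both cases $q$ is a polynomial in $g$ with constant term $1$, so $q\psi'$ is admissible. By the recurrence, $q\psi'$ vanishes far to the right. It vanishes far to the left if $\psi$ does.
\end{proof}

\begin{proposition}\label{string}
Let $C$ be aperiodic. There is a summand $U_C$ of $\bS(C)$ with the following properties.
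\begin{enumerate}
\item $F_C(U_C)=k$, and $F_{C'}(U_C)=0$ if $C'$ is not equivalent to $C$.
\item Any morphism $f\colon U_C\to M$ with $F_C(f)\neq0$ is a section. In particular $U_C$ is indecomposable.
\item If $M$ is algebraically compact, every linear map $k\to F_C(M)$ is induced by a morphism $U_C\to M$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{ellis} to $\End(\bS(C))$ and $\mathfrak a=\{f\mid f(z_0)=0\}$, and put $U_C=e\bS(C)$. Then $z_0\in U_C$, its class in $F_C(U_C)$ is non-zero, and every endomorphism of $U_C$ fixing $z_0$ is left invertible.

Suppose that $m$ represents a class in $F_C(U_C)$ independent of that of $z_0$, or a non-zero class in $F_{C'}(U_C)$ for an inequivalent aperiodic $C'$. Lemma \ref{interpolate} gives $h\colon U_C\to\bS(C)$ with $h(z_0)=z_0$ and $h(m)=0$. Then $eh$ is left invertible and kills $m$, a contradiction. This proves (i) for aperiodic $C'$.

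If $F_C(f)\neq0$, Lemma \ref{interpolate} gives $h\colon M\to\bS(C)$ with $hf(z_0)=z_0$. So $ehf$ is left invertible, and $f$ is a section. For any decomposition of $U_C$ into two summands, this applies to one of the two projections. So (ii) holds.

If $F_{C'}(U_C)\neq0$ with $C'$ periodic, then by Proposition \ref{band} $U_C$ has a non-zero summand $S(C',V)$. This is impossible, since $U_C$ is indecomposable and $F_C(S(C',V))=0$. For (iii), restrict the morphism of Lemma \ref{cut} to $U_C$.
\end{proof}

\section{Covering properties.}\label{covering}
Say that $M$ satisfies the \emph{chain condition} if, for each side, the subspaces $w^+(M)$ for finite walks $w$ from that side satisfy the descending chain condition. The first two lemmas follow the pattern of \cite[\S\S9--10]{CB18}. For the third, compare the existence of homogeneous elements in \cite[\S4]{PP}.

\begin{lemma}\label{cover}
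Let $M$ be algebraically compact, let $Y\subseteq M_v$ be non-empty with $0\notin Y$, and let $\sigma$ be a side of $v$. Suppose that $M$ satisfies the chain condition, or that $Y$ is a coset of $u^-(M)$ for some finite walk $u$. Then there is a ray $D$ from $\sigma$ such that $Y$ meets $D^+(M)$ but not $D^-(M)$.
\end{lemma}
\begin{proof}
Using \eqref{refine}, choose the slots of $D$ one at a time, so that $Y$ meets $w^+$ but not $w^-$ for every finite prefix $w$. Then $Y$ misses $D^-$, and we are done if $D$ is finite. If $Y$ is a coset as stated, then membership of $Y\cap D^+$ is expressed by a finitely solvable system of conditions. Under the chain condition the subspaces $w^+$ stabilise, so some $m\in Y$ lies in all of them. Algebraic compactness then gives $m\in D^+$.
\end{proof}

\begin{lemma}\label{reflect}
Let $N$ be a coproduct of representations $S(C)$ with $C$ aperiodic and $S(C,V)$ with $C$ periodic. Let $M$ be algebraically compact and satisfy the chain condition. If $f\colon N\to M$ is such that every $F_C(f)$ is bijective, then $f$ is bijective.
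\end{lemma}
\begin{proof}
Grouping positions by their points gives $N_v=\bigoplus_xN_x$, where $N_x$ is a complement to $x^+\cap x^-$ in $x^+(N)$. Let $n=\sum n_x\neq0$, and take $x$ maximal with $n_x\neq0$. The other terms lie in $x^-(N)$, while $f(n_x)\notin x^-(M)$. So $f(n)\neq0$.

Suppose that $Y$ is a coset of $f(N_v)$ which does not contain $0$. By Lemma \ref{cover} there is a ray $B$ such that $Y$ misses $B^-(M)$ and contains some $m\in B^+(M)$. The set
\[
Y'=m+B^-(M)+\big(f(N_v)\cap B^+(M)\big)
\]
lies in $B^+(M)$ and does not contain $0$. So there is a ray $D$ from the opposite side such that $Y'$ misses $D^-(M)$ and contains some $m'\in D^+(M)$. By surjectivity on refined functors, $m'=f(n)+b+d$ with $n\in B^+(N)$, $b\in B^-(M)$ and $d\in D^-(M)$. Then $d\in Y'$, a contradiction.
\end{proof}

\begin{lemma}\label{countable}
Suppose that there are only countably many rays from each side. If $M\neq0$ is algebraically compact, then $F_C(M)\neq0$ for some $C$.
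\end{lemma}
\begin{proof}
Call a finite walk $w$ \emph{live} if $w^+(M)\neq w^-(M)$. Live walks exist. If each had two live extensions, neither a prefix of the other, there would be uncountably many rays from some side. So there is a live $w$ whose live extensions are all prefixes of a single ray $B$. By \eqref{refine} and algebraic compactness, $B^\pm(M)=w^\pm(M)$.

Take $m\in w^+\setminus w^-$, and apply Lemma \ref{cover} to $Y=m+w^-$ and the opposite side. Any element of $Y\cap D^+$ lies in $B^+\cap D^+$ but not in $B^-+D^-$.
\end{proof}

\section{Continuous summands.}\label{continuous}
A finite walk $w$ from $\sigma$ is \emph{closed} if $ww$ is a walk. Closed walks from $\sigma$ can be concatenated in any order.

\begin{assumption}\label{twoloops}
Throughout \S\ref{continuous} we assume that the net has two distinct closed walks $p,q$ of the same length $\ell$, from the same side.
\end{assumption}

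We build a word whose self-similarity is governed by an infinite tensor product of $2\times2$ matrix algebras. The role of this algebra is reminiscent of Glimm's theorem on $C^*$-algebras which are not of type I \cite{Gli}.

\begin{lemma}\label{marker}
There are concatenations $a,b,c$ of copies of $p$ and $q$ such that $a<b$, $a^{-1}<b^{-1}$, and the following holds. In any concatenation of copies of $a$, $b$ and $c$, the walk $c^{-1}$ does not occur, and $c$ occurs only as one of the displayed copies.
\end{lemma}
\begin{proof}
Suppose that $p<q$, and write $\{p,q\}=\{p',q'\}$ with $p'^{-1}<q'^{-1}$. Put $a=pp'$ and $b=qq'$. At most $4\ell\cdot2^{n+1}$ walks of length $2n\ell$ occur in concatenations of $a$ and $b$ or in their inverses. There are $4^n$ concatenations of $p$ and $q$ of this length. So for large $n$, one of them, say $c_0$, does not so occur. Put $c=a^{2n}c_0a^{2n}$.

Consider an occurrence of $c$ or $c^{-1}$. Its middle part $c_0^{\pm1}$ must overlap the middle part of a displayed $c$. So the two are offset by some $r$ with $0\leq r<2n\ell$. For an occurrence of $c^{-1}$, the overlap with the displayed $c$ would be a walk equal to its inverse, which is impossible. For an occurrence of $c$ with $r>0$, the sequence $c$ would have period $r$. Shifting $c_0$ to the left by a multiple of $r$ between $2n\ell$ and $4n\ell$ would then place it inside $a^{2n}$, against the choice of $c_0$.
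\end{proof}

\begin{construction}\label{word}
Define closed walks by
\[
u_0=c,\qquad u_{n+1}=a\,u_n\,b\ b\,u_n\,a.
\]
Identify $u_n$ with its first copy in $u_{n+1}$. Let $C$ be the word, indexed by $\Z$, whose slots $r_j$ spell the union of the $u_n$, and put $\bS=\bS(C)$.

Number the displayed copies of $u_n$ in $C$ from left to right by $t\in\N=\{0,1,\dots\}$. Copy $t$ occupies positions $j(n,t)+r$ for $0\leq r\leq|u_n|$, where $|u_n|$ is the length. Different copies share no position. Copy $t$ of $u_{n+1}$ contains copies $2t$ and $2t+1$ of $u_n$. Put
\[
\pr_{n,r}(m)=\big(z^*_{j(n,t)+r}(m)\big)_{t\in\N}\in k^\N.
\]
Let $\Theta$ be the functor $c^+/c^-$. By Lemmas \ref{support} and \ref{marker}, $\pr_{0,0}$ identifies $\Theta(\bS)$ with $k^\N$.

For $0\leq i<2^n$, define $\pi_{n,i}\colon k^\N\to k^\N$ by $(\pi_{n,i}\xi)_t=\xi_{i+2^nt}$. Let $\iota_{n,i}$ be its section with image supported on $i+2^n\N$. The operators $\iota_{n,i}\pi_{n,i'}$ are the matrix units of an algebra $A_n\simeq M_{2^n}(k)$, and $A_n\subseteq A_{n+1}$. Put $A=\bigcup A_n$. This ring is von Neumann regular, so its right module $k^{(\N)}$ is flat. Hence the dual $k^\N$ is an injective left $A$-module.
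\end{construction}

\begin{lemma}\label{antichain}
Let $n\geq1$ and $0\leq i<2^n$. Write $u_n=w'w$, where $w$ begins with copy $i$ of $c$. If $m\in(w'^{-1})^+(\bS)\cap w^+(\bS)$, then $\pr_{0,0}(m)$ is supported on $i+2^n\N$.
\end{lemma}
\begin{proof}
Let $i'\not\equiv i$ modulo $2^n$, and let $h<n$ index the lowest binary digit at which $i$ and $i'$ differ. Copies $i$ and $i'$ of $c$ have the same offset in their copies of $u_h$. One of these is flanked as $au_hb$ and the other as $bu_ha$. As $a<b$ and $a^{-1}<b^{-1}$, at position $j(0,i')$ either the left ray exceeds $w'^{-1}$ or the right ray exceeds $w$. Now use Lemma \ref{support}.
\end{proof}

\begin{lemma}\label{commutant}
The image of $\End(\bS)$ under $\Theta$ is $\End_A(k^\N)$.
\end{lemma}
\begin{proof}
Let $f\in\End(\bS)$, $n\geq1$ and $\xi\in k^\N$. Put $m_r=\sum_t\xi_tz_{j(n,t)+r}$ for $0\leq r\leq|u_n|$. Consecutive $m_r$ are related by the relations along $u_n$, and hence so are consecutive $f(m_r)$. So $\xi'=\pr_{n,r}f(m_r)$ is independent of $r$. Let $r$ be the offset of copy $i$ of $c$ in $u_n$. Then $m_r$ represents $\iota_{n,i}\xi$, and by Lemma \ref{antichain} $f(m_r)$ represents $\iota_{n,i}\xi'$. Thus $\Theta(f)\iota_{n,i}\xi=\iota_{n,i}\xi'$ for all $i$, with $\xi'$ independent of $i$. So $\Theta(f)$ commutes with $A_n$.

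Conversely, let $\varphi$ be $A$-linear. There are linear maps $\varphi_n$ with $\pi_{n,i}\varphi=\varphi_n\pi_{n,i}$ for all $i$. They satisfy $\varphi_0=\varphi$ and $\pi_{1,\epsilon}\varphi_n=\varphi_{n+1}\pi_{1,\epsilon}$ for $\epsilon=0,1$.

Call $(n,r)$ \emph{new} if $n=0$, or if position $r$ of $u_n$ lies in neither displayed copy of $u_{n-1}$. The sets $\{j(n,t)+r\mid t\in\N\}$ for new $(n,r)$ partition $\Z$. So there is a unique family of linear maps $f\colon\bS_v\to\bS_v$ such that
\[
\pr_{n,r}f=\varphi_n\pr_{n,r}
\]
for all new $(n,r)$. If $(n,r)$ is not new, then $\pr_{n,r}=\pi_{1,\epsilon}\pr_{n-1,r'}$ for some $\epsilon$ and $r'$. So by induction the equation holds for all $(n,r)$.

Every position lies in the interior of a copy of some $u_n$. So each $\bS_{\leq s}$ and each $\rho_s$ is defined by equations of the forms $\pr_{n,r}(m)=0$ and $\pr_{n,r}(m)=\pr_{n,r\pm1}(m')$. These are preserved by $f$. So $f$ is a morphism, and $\Theta(f)=\varphi$.
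\end{proof}

In particular, if $L$ is a summand of $\bS$ then $\Theta(L)$ is a summand of the $A$-module $k^\N$. Isomorphic summands $L$ give isomorphic $A$-modules, since an isomorphism between summands extends to an endomorphism of $\bS$.

\begin{lemma}\label{lift}
For each summand $E$ of the $A$-module $k^\N$ there is a summand $L_E$ of $\bS$ with $\Theta(L_E)=E$ and the following properties.
\begin{enumerate}
\item If $E$ is indecomposable, or superdecomposable, then so is $L_E$.
\item If $E$ does not contain $k^{(\N)}$, then every refined functor vanishes on $L_E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{ellis} to $\End(\bS)$ and $\mathfrak a=\{f\mid\Theta(f)E=0\}$, and put $L_E=e\bS$. Then $E\subseteq\Theta(L_E)$, and
\begin{equation}\label{minimal}
\text{any }f\colon L_E\to\bS\text{ such that }\Theta(f)\text{ fixes }E\text{ pointwise is a section.}
\end{equation}
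By Lemma \ref{commutant}, we may apply \eqref{minimal} to the restriction of a lift of a projection $k^\N\to E$. That projection is therefore injective on $\Theta(L_E)$, so $\Theta(L_E)=E$. Applying \eqref{minimal} to projections of $L_E$ shows that $\Theta$ kills no non-zero summand of $L_E$.

(i) The indecomposable case is now clear. Let $E$ be superdecomposable, and suppose that $L$ is an indecomposable summand of $L_E$. Then $\Theta(L)$ is a non-zero summand of $E$, so it has a non-zero proper summand $E'$. By \eqref{minimal}, a projection $\bS\to L$ restricts to a section $L_{E'}\to L$. This must be an isomorphism, so $\Theta(L)=E'$, a contradiction.

(ii) Suppose that $F_{C'}(L_E)\neq0$. By Propositions \ref{band} and \ref{string}, $L_E$ has a non-zero summand isomorphic to $S(C',V)$ or $U_{C'}$, and $\Theta$ does not kill it. So by Lemma \ref{support}, $C'$ has a point $y=\{B,D\}$ such that $D$ begins with $c$. Take $m\in y^+(L_E)\setminus y^-(L_E)$. As $L_E$ is a summand, $m\notin y^-(\bS)$. Since $c^-\subseteq D^-\subseteq D^+\subseteq c^+$, the element $m$ represents a non-zero $\xi\in E$.

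For any finite prefixes $w_1$ of $B$ and $w_2$ of $D$, the element $m$ lies in $w_1^+\cap w_2^+$ but not in $w_1^-+w_2^-$. By Lemma \ref{support}, some position of $C$ has rays beginning with $w_1$ and $w_2$. In particular $B$ and $D$ are infinite. Given $n\geq1$, take $w_1$ and $w_2$ longer than $u_n$. The position then begins a displayed copy of $c$, and $m$ satisfies the hypothesis of Lemma \ref{antichain} for some $i$. So, for every $n$, the support of $\xi$ lies in a single class modulo $2^n$. Hence $\xi$ has exactly one non-zero coordinate, and $E\supseteq A\xi=k^{(\N)}$.
\end{proof}

It remains to find submodules of $k^\N$. Call a sequence $g=(g_n)_{n\in\N}$ of endomorphisms of a finite-dimensional space $V\neq0$ \emph{irreducible} if the only subspaces invariant under almost all $g_n$ are $0$ and $V$. Call $g$ and $g'$ \emph{eventually conjugate} if some isomorphism $h\colon V\to V'$ satisfies $hg_n=g_n'h$ for almost all $n$.

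\begin{lemma}\label{simples}
\begin{enumerate}
\item Each irreducible sequence $g$ gives a simple submodule $Y(g)$ of $k^\N$. If $Y(g)\simeq Y(g')$ then $g$ and $g'$ are eventually conjugate. The zero sequence on $k$ gives $k^{(\N)}$.
\item The module $k^\N$ has a superdecomposable summand with no simple submodule.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that subspaces $W_n\subseteq V$ satisfy
\begin{equation}\label{grow}
W_n+g_nW_n\subseteq W_{n+1}\quad\text{for all }n.
\end{equation}
They are eventually constant. So either all are zero, or almost all equal $V$.

Fix a non-zero form $\lambda$ on $V$. For $t\in\N$ with binary digits $t_0,t_1,\dots$, put
\[
\xi_n(v)_t=\lambda(\cdots g_{n+2}^{t_2}g_{n+1}^{t_1}g_n^{t_0}v).
\]
This defines linear maps $\xi_n\colon V\to k^\N$ with
\begin{equation}\label{recursion}
\iota_{n,i}\xi_n=\iota_{n+1,i}\,\xi_{n+1}+\iota_{n+1,i+2^n}\,\xi_{n+1}g_n.
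\end{equation}
The kernels of the $\xi_n$ satisfy \eqref{grow} and lie in $\ker\lambda$, so they are zero. The $A_n$-modules $Y_n=\bigoplus_i\iota_{n,i}\xi_n(V)$ increase with $n$, by \eqref{recursion}. Let $Y(g)$ be their union.

The $A_n$-submodules of $Y_n$ are the $\bigoplus_i\iota_{n,i}\xi_n(W_n)$ for subspaces $W_n\subseteq V$. An increasing sequence of such submodules satisfies \eqref{grow}. Applied to the intersections of the $Y_n$ with an $A$-submodule, this shows that $Y(g)$ is simple. Applied to the $A_nY_0$, it shows that $A_nY_0=Y_n$ for large $n$.

Let $\varphi\colon Y(g)\to Y(g')$ be an isomorphism. As $Y_0$ is finite-dimensional, $\varphi(Y_n)=A_n\varphi(Y_0)\subseteq Y_n'$ for large $n$. So $\varphi\iota_{n,i}\xi_n=\iota_{n,i}\xi_n'h_n$ for injective maps $h_n\colon V\to V'$ independent of $i$. By \eqref{recursion}, $h_{n+1}=h_n$ and $h_{n+1}g_n=g_n'h_n$. Since $g'$ is irreducible, the common value of the $h_n$ is surjective. For the zero sequence on $k$, each $\xi_n(v)$ is supported at $t=0$, so $Y(g)=k^{(\N)}$.

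(ii) Let $\xi$ be the characteristic function of $\{j+j!\mid j\geq1\}$. For each $n$, every standard basis vector of $k^{2^n}$ occurs among the consecutive blocks of length $2^n$ in $\xi$. So $A\xi\simeq A$, and an injective envelope $E$ of $A$ is a summand of $k^\N$. Any non-zero left ideal of $A$ contains a non-zero idempotent of some $A_n$, and this is a sum of two non-zero orthogonal idempotents of $A_{n+1}$. So $A$ has no uniform submodule, and neither has $E$. Simple modules and indecomposable injective modules are uniform, so $E$ is as required.
\end{proof}

\begin{proposition}\label{exotic}
The representation $\bS(C)$ has the following summands, on all of which every refined functor vanishes: a superdecomposable one; and an indecomposable $L(g)$ for each irreducible sequence $g$ which is not eventually zero. If $L(g)\simeq L(g')$ then $g$ and $g'$ are eventually conjugate.
\end{proposition}
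\begin{proof}
Apply Lemma \ref{lift} to the summand in Lemma \ref{simples}(ii), and to an injective envelope of $Y(g)$ inside $k^\N$. The latter is indecomposable with socle $Y(g)\not\simeq k^{(\N)}$. The module $Y(g)$ is recovered as the socle of $\Theta(L(g))$.
\end{proof}

\section{Completing the proofs of the main theorems.}\label{proofs}
We return to the net of $\Lambda$, and use Proposition \ref{transfer} freely. For aperiodic $C$, let $U(C)$ be a summand of $\bP(C)$ with $\Phi(U(C))\simeq U_C$. It is indecomposable and pure-injective. By a \emph{block} we mean an object $U(C)$, or an object $P(C,V)$ with $V$ pure-injective.

\begin{lemma}\label{puremono}
Let $N$ be a coproduct of blocks, and let $\theta\colon N\to M$ be a morphism in $\K$ such that every $F_C(\theta)$ is a section. Then $\theta$ is a pure monomorphism.
\end{lemma}
\begin{proof}
It suffices to show that $\theta$ is a section when $N=N_1\oplus\dots\oplus N_r$ is a finite sum of blocks. By Propositions \ref{band}(iii) and \ref{string}(ii), its restriction to $N_1$ is a section. Write $M=N_1\oplus M'$ accordingly. The induced morphism $N_2\oplus\dots\oplus N_r\to M'$ again becomes a section under every $F_C$, and we conclude by induction.
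\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Proposition \ref{string}, $U(C)$ is a summand of every pure-injective $M$ with $F_C(M)\neq0$. This gives uniqueness. It applies to $H(P(C))$, because the inclusion $P(C)\to\bP(C)$ factors through $H(P(C))$ and is not killed by $F_C$.

(ii) Objects of the stated form are pure-injective. Conversely, let $M$ be pure-injective and put $V_C=F_C(M)$. For periodic $C$ this module is pure-injective, by Proposition \ref{band}(ii). Let $N$ be the corresponding coproduct of blocks. Propositions \ref{band}(i) and \ref{string}(iii) give $\theta\colon N\to M$ such that every $F_C(\theta)$ is bijective. By Lemma \ref{puremono} and Theorem \ref{krause}, $\theta$ extends to a pure monomorphism $H(N)\to M$, which is a section. It is surjective under each $F_C$, so its complement $M_{\mathrm c}$ is continuous.

For uniqueness, let $N$ be built from any family $(V_C)$ as in the statement, and let $\eta\colon N\to H=H(N)$ be the envelope. We first show that every $F_C(\eta)$ is bijective. Finite sums of blocks are pure-injective, so $\eta$ restricts to a section on each finite subcoproduct. Hence each $F_C(\eta)$ is a section, of vector spaces or of $\kT$-modules as appropriate. Choose complements $V_C'$ to the images. As above, their inclusions are induced by a morphism $\theta'\colon N'\to H$ from a coproduct of blocks. By Lemma \ref{puremono}, $(\eta,\theta')\colon N\oplus N'\to H$ is a pure monomorphism. So there is $g\colon H\to H$ with $g\eta=\eta$ and $g\theta'=0$. Then $g$ is a pure monomorphism, hence a section. So $\theta'=0$, and every $V'_C$ is zero. This proves that $V_C\simeq F_C(H\oplus M_{\mathrm c})$.

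Next, $H$ has no non-zero continuous summand $L$. Indeed, let $\pi$ be the projection onto a complement of $L$. By Lemma \ref{puremono}, $\pi\eta$ is a pure monomorphism. So $\pi$ is one too, and $L=0$.

Now take an isomorphism $H\oplus M_{\mathrm c}\to H'\oplus M_{\mathrm c}'$ between two decompositions. Its component $\alpha\colon H\to H'$ is bijective under every $F_C$. So $\alpha\eta$ is a pure monomorphism, and $\alpha$ is a section with continuous complement. Thus $\alpha$ is invertible, and row and column operations give $M_{\mathrm c}\simeq M_{\mathrm c}'$.

(iii) A pure-injective object which is not continuous has a non-zero block as a summand, so if it is indecomposable it is a block. A decomposition of $V$ gives one of $P(C,V)$. If $V$ is indecomposable and $P(C,V)=L\oplus L'$, then one of $L,L'$ is continuous, and hence zero by the above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
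Let $\Gamma$ be the graph whose vertices are the threads, with one edge for each $u\in Q_0$. The two ends of this edge are the two places over $u$. The graph $\Gamma$ is connected because $Q$ is. It has $2|Q_0|-|Q_1|$ vertices, so its number of edges minus its number of vertices is $|Q_1|-|Q_0|$.

Regard a place $i$ as an oriented edge arriving at the thread of $i$. A paired slot $(i,j,n)$ continues this edge by leaving through a different place $j$. So, once the initial degree is fixed, walks of paired slots correspond to reduced edge paths in $\Gamma$.

(i) Here $\Gamma$ has at most one cycle, so it has only countably many finite or one-sided infinite reduced edge paths. By Lemma \ref{countable}, continuous objects are zero. Every non-zero pure-injective module over a principal ideal domain has an indecomposable summand \cite[\S5.2]{Pre}. So every non-zero block has one, and hence so does every non-zero pure-injective object.

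(ii) Choose an edge lying on a cycle of $\Gamma$, with ends $i$ and $i'$. Removing it leaves a connected graph which still has a cycle. So this graph has a non-trivial reduced loop based at each vertex. Ignoring degrees, we obtain a walk $w$ from $i$ which continues from $i'$, and a walk $w'$ from $i'$ which continues from $i$. Their inverses have the same respective properties, and change the degree by the opposite amounts. Since $w\neq w^{-1}$, the walks
\[
p=w\,w'\,w^{-1}w'^{-1},\qquad q=w^{-1}w'\,w\,w'^{-1},
\]
started in degree $0$, satisfy Assumption \ref{twoloops}. The word $C$ of Construction \ref{word} is a concatenation of copies of $p$ and $q$, so $\bP(C)$ is bounded.

Lift the summands in Proposition \ref{exotic} to $\bP(C)$. This gives (c). For (a), take $V=k$ and sequences of zeros and ones which are not eventually zero. These form $2^{\aleph_0}$ classes under eventual equality. For (b), let the $g_n$ be the actions of $t_1$ and $t_2$ alternately.
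\end{proof}

\begin{proof}[Proof of Theorem \ref{sigma}]
Let $N$ be a coproduct of the displayed form, with arbitrary $V_C$. Let $\overline N$ be the product of the same complexes, with each $P(C)$ replaced by $\bP(C)$. By Lemma \ref{support}, the subspaces $w^+$ of $\Phi(N)$ and of $\Phi(\overline N)$ correspond to initial segments of the set of rays which occur. Each ray that occurs is separated from any larger one by such a segment. So the chain condition, for either representation, is equivalent to the well-ordering condition.

Let $M$ be $\Sigma$-pure-injective. Suppose that $w_1^+\supsetneq w_2^+\supsetneq\cdots$ in $\Phi(M)$, and choose $m_n\in w_n^+\setminus w_{n+1}^+$. In the coproduct of countably many copies of $\Phi(M)$, the conditions
\[
y-(m_1,\dots,m_n,0,0,\dots)\in w_{n+1}^+\qquad(n\geq1)
\]
are finitely solvable. A solution would have all components non-zero, which is impossible. So $\Phi(M)$ satisfies the chain condition.

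Put $V_C=F_C(M)$. Lemma \ref{maps}(i) and Proposition \ref{band}(i) give a morphism $N\to M$ which is bijective under every $F_C$. By Lemma \ref{reflect} it is an isomorphism, and so the well-ordering condition holds. For periodic $C$, each $V_C^{(I)}=F_C(M^{(I)})$ is pure-injective by Proposition \ref{band}(ii).

Conversely, let $N$ satisfy the stated conditions. So does every $N^{(I)}$, so it suffices to show that $N$ is pure-injective. The object $\overline N$ is pure-injective, and $\Phi(\overline N)$ satisfies the chain condition. Each map $F_C(N)\to F_C(\overline N)$ is a section. For periodic $C$ this holds because $P(C,V_C)$ is a common summand. For aperiodic $C$ it holds because the coordinate forms $z_0^*$ of the factors $\bS(C)$ vanish on $x_0^-$. Realise complements to the images by a morphism $N'\to\overline N$, where $N'$ is another coproduct of the displayed form. By Lemma \ref{reflect}, $N\oplus N'\simeq\overline N$. So $N$ is pure-injective.
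\end{proof}

We finish with the consequence for modules mentioned in \S\ref{intro}.

\begin{corollary}\label{stringalg}
Every finite-dimensional non-domestic string algebra, over any field, has pure-injective modules as in (a), (b) and (c) of Theorem \ref{dichotomy}(ii), on which all refined functors vanish.
\end{corollary}
\begin{proof}
Choose signs for the letters as in \cite[\S2]{CB18}. Take the vertices as nodes. The side $(v,\epsilon)$ has slots $\beta<1_{v,\epsilon}<\alpha^{-1}$, where $\beta$ and $\alpha^{-1}$ are the letters with head $v$ and sign $\epsilon$, each omitted if it does not exist. Pair every letter with its inverse. A module $M$ gives a representation, with flags $\beta M\subseteq\ker\alpha\subseteq e_vM$ and with the graphs of the arrows as relations. (If there is no $\alpha$, read $\ker\alpha$ as $e_vM$.) This functor is fully faithful, and the $F_C$ become the usual refined functors.

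Since the algebra is non-domestic, it has distinct bands $E,E'$ which begin with the same direct letter and end with the same inverse letter \cite[\S2]{PP}. All their concatenations are strings. Bands are primitive, so $p=EE'$ and $q=E'E$ are distinct and satisfy Assumption \ref{twoloops}. Then $\bS(C)$ comes from a module, which is a $k$-dual and hence pure-injective. Now apply Proposition \ref{exotic}, choosing the sequences $g$ as before.
\end{proof}

\begin{remark}
String modules, their product versions, the pure-injective envelopes of these, Harland's modules and band modules are all detected by refined functors. So by Corollary \ref{stringalg} they do not exhaust the Ziegler spectrum of a non-domestic string algebra. This conflicts with the description of the points of that spectrum announced in \cite[Theorems B and C]{Sar}.
\end{remark}

\end{document}
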